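\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}{Assumption}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\sH}{\mathsf H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{An Adiabatic Theorem for Resonances\\ up to and beyond the Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an adiabatic theorem for approximate bound states of accuracy
$\delta$ that reaches times of order $\delta^{-2}$ instead of
$\delta^{-1}$. The error bound is optimal. It holds under a
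transversality condition and needs no analyticity. When the level sweeps
through the rest of the spectrum, of whatever type, we also prove that it
decays by the Fermi golden rule. We apply the results to shape resonances
with an arbitrary exterior.
\end{abstract}

\section{Introduction}

This paper extends the adiabatic theorem of Elgart and Hagedorn \cite{EH}
to the time scale on which a resonance actually decays. Their theorem
concerns projections with $\|(H(s)-E(s))P(s)\|\le\delta/2$. After a
physical time $1/\eps$, it bounds the distance from the evolved state to
$\Ran P(s)$ by
\begin{equation}\label{EHbound}
2\delta'+K'(\delta+\eps)+\delta/\eps .
\end{equation}
Here $\delta'$ is the weight of $\dot PP$ in a spectral window around
$E$, and $K'$ depends on the window. The last term limits the result to
times much shorter than $\delta^{-1}$, while the golden rule predicts a
lifetime of order $\delta^{-2}$.

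Theorem \ref{thm:main} replaces \eqref{EHbound} by
$C(\sqrt\eps+\delta/\sqrt\eps)$, with no hypothesis on $\delta'$. It
assumes a transversality condition instead. Some new condition is
unavoidable, because $\delta/\eps$ is attained under the hypotheses of
\cite{EH}. Theorem \ref{thm:decay} and its corollary describe the decay
on the scale of the lifetime and on all longer scales.

The estimates of Abou Salem and Fr\"ohlich \cite{ASF} also concern times
that are short compared with the lifetime. Longer times have been reached
in particular settings. For shape resonances this was done by Perelman
\cite{P}, by Faraj, Mantile and Nier \cite{FMN} in a one dimensional
model with artificial interface conditions, and by Hitrik, Mantile and
Sj\"ostrand \cite{HMS}, who assume exterior analyticity and an escape
function. The expansions of \cite{HMS} hold to all orders in $\eps$ and
are more precise than ours where they apply. Levels coupled to a fixed
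continuum are studied in \cite{CJKN,JM}. In these works the state decays
into a continuous spectrum. Our theorems are abstract, and they allow the
surrounding spectrum to be discrete, dense pure point or singular
continuous as well. Our decay law extends, at weak coupling, the survival
formulas of Demkov--Osherov \cite{DO} and Brundobler--Elser
\cite{BE,Sh,DS}, which concern Hamiltonians linear in time.

The proofs rest on one idea. If the rest of the spectrum moves
monotonically past the level, a shift of $s$ into the complex plane damps
all other states and so opens a gap. Complex time was used for linear
models by Shytov \cite{Sh}. Without analyticity we keep only the first
order of the shift, and we control the error by a differential inequality
of the kind introduced by Mourre \cite{M}. The static version of this
argument is the spectral averaging method of Combes, Hislop and Mourre
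\cite{CHM}.

Section 1.1 states the abstract results and Section 1.2 the application.
The proofs are in Section 2, apart from three technical lemmas that are
left to the Appendix.

\subsection{The Adiabatic Theorem and the Decay Law}

Let $H(s)$, $s\in[0,1]$, be self-adjoint operators with a common domain
$\mathcal D$ in a Hilbert space $\mathcal H$. For $0<\eps\le1$ we study
\begin{equation}\label{SE}
i\eps\,\dot\psi_\eps(s)=H(s)\,\psi_\eps(s),\qquad\|\psi_\eps(0)\|=1 .
\end{equation}
Inner products are linear in the second argument.

\medskip\noindent{\bf Definition}\quad
A {\it frame} is a family of isometries $\Phi(s):\C^n\to\mathcal H$ with
range in $\mathcal D$, together with a real function $E(s)$. Both may
depend on $\eps$. The {\it defect} of the frame is
\[
G=(H-E)\Phi-i\eps\dot\Phi .
\]
We also put
\begin{equation}\label{defs}
P=\Phi\Phi^*,\quad h=\Phi^*G,\quad F=(1-P)G,\quad
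L=H-E+P-F\Phi^*-\Phi F^* .
\end{equation}

The hypotheses involve a number $M\ge2$ and a fixed self-adjoint operator
$A$ with $e^{i\vartheta A}\mathcal D=\mathcal D$ for $\vartheta\in\R$.
The choice $A=0$ is allowed.

\begin{assump}\label{A1}
We have $n\le M$. The operators
\[
e^{-i\vartheta A}(H(s)-E(s))e^{i\vartheta A}-H(0),\qquad
e^{-i\vartheta A}\Phi(s),\qquad e^{-i\vartheta A}G(s)
\]
are bounded and are $C^2$ in norm as functions of $(s,\vartheta)$. Their
partial derivatives of orders one and two are bounded by $M$.
\end{assump}

\begin{assump}\label{A2}
$\|G(s)\|+\|\dot G(s)\|+\|AG(s)\|\le\lambda$ for all $s$.
\end{assump}

\begin{assump}[Transversality]\label{A3}
With one fixed choice of sign, for all $s$ and all $v\in\mathcal D$ with
$P(s)v=0$,
\[
\pm\la v,(\dot H-\dot E+i[H,A])v\ra\ \ge\ M^{-1}\|v\|^2-M\|(H-E)v\|^2 .
\]
\end{assump}

\noindent{\bf Remarks}
\begin{enumerate}
\item Assumption \ref{A3} restricts only states with energy near $E$. It
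holds with $A=0$ if there is a gap. It also holds with $A=0$ if the
nearby spectrum moves past $E$ in one direction, whatever its type.
\item If $H$ satisfies a strict Mourre estimate at $E$ on $\Ran(1-P)$,
Assumption \ref{A3} holds with $A$ a large multiple of the conjugate
operator. In that case $E$ need not move.
\item Assumption \ref{A1} is more restrictive than the regularity in
\cite{EH}, where $P$ may have infinite rank and $\dot H$ need only be
relatively bounded.
\end{enumerate}

In the abstract results and their proofs, $C$ denotes constants of the
form $cM^k$ with absolute $c$ and $k$. A quantity is {\it small} if it is
at most $1/C$ for a suitable such $C$.

\begin{thm}\label{thm:main}
Suppose Assumptions \ref{A1}--\ref{A3} hold and
$\psi_\eps(0)\in\Ran P(0)$. Then for all $s\in[0,1]$,
\begin{equation}\label{main}
\dist\{\psi_\eps(s),\,\Ran P(s)\}\ \le\ C\,\lambda/\sqrt\eps .
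\end{equation}
\end{thm}

Suppose the frame does not depend on $\eps$, and that $(H-E)\Phi$, its
derivative and $A(H-E)\Phi$ are $O(\delta)$. For $A=0$ this says that $P$
is smoothly nearly spectral in the sense of \cite{EH}. Then we can take
$\lambda=C(\delta+\eps)$, and \eqref{main} becomes
$C(\sqrt\eps+\delta/\sqrt\eps)$.

For the decay law we take $n=1$ and choose $E$ so that $h=0$. Then $\Phi$
and $F$ are vectors, and $L=(1-P)(H-E)(1-P)+P+O(\eps)$. Put
$\Lambda=\lambda+\sqrt\eps$, fix any $y\in(0,\Lambda^2]$, and define
\begin{gather*}
\Gamma(s',s)=\frac2\eps\int_{s'}^s\Im\la F(t),(L(t)-iy)^{-1}F(t)\ra\,dt,\\
\omega(s)=\|(L(s)-i\Lambda)^{-1}F(s)\|,\qquad
\kappa(s)=\Lambda^{1/4}+\omega(0)^{1/2}+\omega(s)^{1/2}.
\end{gather*}
Thus $\Gamma$ is the integrated golden rule rate. Our estimates are
uniform as $y\downarrow0$. The function $\omega\le1$ detects a level
crossing that is in progress at time $s$. We show in \eqref{omega} that
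$\int_0^1\omega^2\le C\Lambda$, so $\omega$ is small outside a small set
of times.

\begin{thm}\label{thm:decay}
Suppose Assumptions \ref{A1}--\ref{A3} hold with $n=1$, $h=0$ and $A=0$,
and that $\Lambda$ is small. Let $\psi_\eps(0)=\Phi(0)$ and
$p(s)=|\la\Phi(s),\psi_\eps(s)\ra|^2$. Then
\begin{equation}\label{decay1}
\big|\,p(s)-e^{-\Gamma(0,s)}\big|\ \le\
C\,\big(\kappa(s)\,\Lambda^2/\eps\big)^{1/5},
\end{equation}
and, for $0<r<s/2$,
\begin{equation}\label{decay2}
p(s)\ \le\ C\,r^{-4}
\left(\frac{\eps+\Lambda^{5/2}}{\eps\,\Gamma(r,s-r)}\right)^{1/3}.
\end{equation}
\end{thm}

If the golden rule rate has its natural size, no relation between $\eps$
and $\lambda$ is needed.

\begin{cor}\label{cor}
Suppose in addition that $\eps\,\Gamma(r,s-r)\ge b\lambda^2$ with $b>0$.
Then, however small $\eps$ is,
\[
\big|\,p(s)-e^{-\Gamma(0,s)}\big|\ \le\ C_{b,r}\,\kappa(s)^{1/10}.
\]
\end{cor}

\begin{proof}
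We may assume $\kappa\le1/16$. If $\Lambda^2/\eps\le\kappa^{-1/2}$, use
\eqref{decay1}. Otherwise $\Lambda\le2\lambda$, and the fraction in
\eqref{decay2} is at most $8\kappa^{1/2}/b$. This fraction also bounds
$1/\Gamma(0,s)\ge e^{-\Gamma(0,s)}$. So both terms are
$O(\kappa^{1/6})$.
\end{proof}

\noindent{\bf Remarks}\quad
Let $\sigma=s-\frac12$, let $E=0$, and let $\Phi$ be the first basis
vector. Consider
\[
H_1=\begin{pmatrix}0&\delta\\ \delta&0\end{pmatrix},\qquad
H_2=\begin{pmatrix}0&\delta\\ \delta&\sigma\end{pmatrix},\qquad
H_3=\begin{pmatrix}0&\delta\sigma&\delta\\ \delta\sigma&\sigma&0\\
\delta&0&1\end{pmatrix}.
\]
\begin{enumerate}
\item Assumption \ref{A3} cannot be dropped. The Hamiltonian $H_1$
satisfies our other assumptions and those of \cite{EH}, and the distance
in \eqref{main} equals $|\sin(\delta s/\eps)|$.
\item The bound \eqref{main} is optimal. For $H_2$ we have
$\lambda=\delta$, and \eqref{decay1} gives the Landau--Zener limit
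$p(1)\to e^{-2\pi\delta^2/\eps}$ as $\eps\to0$ with $\delta^2/\eps$
fixed.
\item The extra hypothesis of the corollary cannot be dropped. For $H_3$
we have $\Gamma\to0$ as $y\downarrow0$. However, its eigenvalues are
simple for all $s$, and $\Phi$ is near the middle eigenvector at $s=0$
and near the lowest one at $s=1$. The usual adiabatic theorem gives
$\lim_{\eps\to0}p(1)=O(\delta^2)$.
\item The exponents in Theorem \ref{thm:decay} are not optimized. We do
not prove a decay law for $n>1$ or for $A\ne0$.
\end{enumerate}

\subsection{The Application to Shape Resonances}

Let $H(s)=\Pi^2+V(\cdot,s)$ on $L^2(\R^d)$, where
$\Pi=-i\hbar\nabla-\mathbf a(x)$ and $\mathbf a$ is $C^1$.

\begin{assump}\label{A4}
There are a bounded open set $\Omega$, a compact set $I\subset\Omega$,
numbers $b,S>0$ and positive integers $n,N$, all independent of $s$ and
$\hbar$, with the following properties.
\begin{enumerate}
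\item $V(\cdot,0)$ is continuous and bounded below. The map
$s\mapsto V(\cdot,s)-V(\cdot,0)$ is $C^4$ with values in the bounded
continuous functions.
\item The Dirichlet operator $H_\Omega(s)$ has an eigenvalue $E(s)$ of
multiplicity $n$, continuous in $s$. Its distance from the rest of the
spectrum is at least $\Delta$, where $\hbar^N\le\Delta\le1$.
\item $V\ge E+b$ on $\Omega\setminus I$. The distance from $I$ to
$\partial\Omega$ in the Agmon metric $(V-E)_+\,dx^2$ is at least $S$.
\item With one fixed sign, $\pm(\dot V-\dot E)\ge b$ on
$\R^d\setminus\Omega$.
\end{enumerate}
\end{assump}

Let $P_\Omega(s)$ be the eigenprojection of $H_\Omega(s)$ for $E(s)$,
extended by zero.

\begin{thm}\label{thm:sr}
Suppose Assumption \ref{A4} holds, and let $0<S'<S$. There are $C$ and
$\hbar_0>0$ such that for $\hbar\le\hbar_0$, $0<\eps\le1$,
$\psi_\eps(0)\in\Ran P_\Omega(0)$ and $s\in[0,1]$,
\[
\dist\{\psi_\eps(s),\,\Ran P_\Omega(s)\}\ \le\
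C\left(\Delta^{-3}\eps+\eps^{-1/2}e^{-S'/\hbar}\right).
\]
\end{thm}

\noindent{\bf Remarks}
\begin{enumerate}
\item If $\dot V$ is supported in the well, as in \cite{EH}, part 4 says
only that $|\dot E|\ge b$. The exterior potential may be trapping,
disordered or confining.
\item With $\delta\approx e^{-S/\hbar}$, the bound \eqref{EHbound}
requires $\eps\gg e^{-S/\hbar}$. Ours requires
$\eps\gg e^{-2S'/\hbar}$. Twice the Agmon distance across the barrier is
the exponent that governs resonance widths in the analytic case
\cite{HS}.
\item For $\eps$ below a power of $\hbar$, the proof verifies Assumptions
\ref{A1}--\ref{A3} with $A=0$ and $M$ a power of $1/\hbar$. So for $n=1$,
after adding $h$ to $E$, Theorem \ref{thm:decay} also applies, with
constants that are powers of $1/\hbar$.
\end{enumerate}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Multiply $\psi_\eps$ by $\exp(i\int_0^sE/\eps)$, and put
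$a=\Phi^*\psi_\eps$ and $\xi=(1-P)\psi_\eps$. Then
$i\eps\dot a=G^*\psi_\eps$, and $h$ is Hermitian. By \eqref{defs}, the
pair $\Psi=(a,\xi)$ solves
\[
i\eps\dot\Psi=\sH\Psi,\qquad
\sH=\begin{pmatrix}h&F^*\\F&L\end{pmatrix}.
\]
We study this equation on all of $\C^n\oplus\mathcal H$. The distance in
\eqref{main} is $\|\xi\|$, which is at most $\min(1,\lambda/\eps)$ by
Duhamel's formula. We may therefore assume that $\eps$ and
\[
\gamma:=\lambda^2/\eps
\]
are small. The two lemmas below use only that $\lambda+\eps$ is small.

Write $\D X=\dot X+i[X,A]$ for operators on $\mathcal H$, and
$\D X=\dot X-iAX$ for maps from $\C^n$ to $\mathcal H$. The norms of $h$
and $F$ are at most $\lambda$. Those of $\dot h$, $\dot F$ and $\D F$ are
at most $C\lambda$. Let $w(x)=x^2/(1+x^2)$. By Lemma \ref{lem:pos} there
is $M_1\le C$ such that
\begin{equation}\label{B}
B:=\pm\D L+M_1w(L)\ \ge\ 1/C,\qquad\|B\|+\|\dot B\|+\|\D B\|\le C .
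\end{equation}
We may take the sign to be $+$. Indeed, let $\mathcal J$ be antiunitary,
and replace $h,F,L,A$ by $-\bar h$, $-\mathcal JF$ (column by column),
$-\mathcal JL\mathcal J^{-1}$, $-\mathcal JA\mathcal J^{-1}$. This
conjugates the solutions and reverses the sign. It does not change
$\Gamma$ or $\omega$.

For $0\le\eta\le1$, let $\sH_\eta$ be $\sH$ with $L$ replaced by
$L-i\eta B$. This is a bounded $C^1$ perturbation of a fixed self-adjoint
operator. Hence its propagator $U_\eta(s,s')$ exists, and it and its
adjoint preserve $\C^n\oplus\mathcal D$. Let $\alpha_\eta(s,s')$ be the
upper left $n\times n$ block of $U_\eta(s,s')$. For $s'\le t\le s$ and
unit vectors $c,\tilde c\in\C^n$, define
\[
\Psi(t)=(a,\xi)=U_\eta(t,s')(c,0),\qquad
\tilde\Psi(t)=(\tilde a,\tilde\xi)=U_\eta(s,t)^*(\tilde c,0).
\]
Every estimate for $\Psi$ has a counterpart for $\tilde\Psi$, proved in
the same way with time reversed. We write $\|\cdot\|_p$ for the $L^p$
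norm in $t\in[s',s]$.

Every solution of $i\eps\dot\Psi=\sH_\eta\Psi$ satisfies
\begin{equation}\label{diss}
\frac d{dt}\|\Psi\|^2=-\frac{2\eta}\eps\la\xi,B\xi\ra .
\end{equation}
So $U_\eta$ is a contraction. Likewise, the propagator of $L-i\eta B$
over a time $t$ has norm at most $e^{-\eta t/(C\eps)}$. These facts give
\begin{equation}\label{apriori}
\|\xi\|_2^2\le C\eps/\eta,\qquad\|\xi\|_\infty\le C\lambda/\eta .
\end{equation}
Duhamel's formula gives
\begin{equation}\label{deta}
\eps\,\partial_\eta\la\tilde c,\alpha_\eta(s,s')c\ra
=-\int_{s'}^s\la\tilde\xi,B\xi\ra\,dt .
\end{equation}

We need two lemmas, whose proofs follow that of the theorem. The first
reduces \eqref{deta} to boundary terms. The second describes $\xi$ once
the damping is on.

\begin{lem}\label{lem:def}
Let $s-s'\le\tau$ and $T=\min(\tau,\eps/\eta)$. Suppose
$\|1-\alpha_\eta^*\alpha_\eta\|\le\ell^2$ for every subinterval of
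$[s',s]$. Then
\begin{equation}\label{deform}
\eps\,\partial_\eta\la\tilde c,\alpha_\eta(s,s')c\ra
=\la\tilde\xi(s'),F(s')c\ra-\la F(s)\tilde c,\xi(s)\ra
-\mathcal E_\eta+\eps Y_\eta,
\end{equation}
where
$\mathcal E_\eta=\la\tilde a,ha\ra\big|_{s'}^s
-\int_{s'}^s\la\tilde a,\dot ha\ra\,dt$ and
\begin{equation}\label{Y}
|Y_\eta|\le C\big(\ell^2+\ell^2\tau T^2/\eps
+\ell\sqrt{\gamma/\eta}+\gamma\big).
\end{equation}
If the same $\ell$ works for all $\eta\le\eta_1$, then
\begin{equation}\label{intY}
\int_0^{\eta_1}|Y_\eta|\,d\eta\le
C\big(\ell^2(\eta_1+\tau^2)+\ell\sqrt{\gamma\eta_1}+\gamma\eta_1\big).
\end{equation}
\end{lem}

\begin{lem}\label{lem:follow}
Let $\eps\le\eta\le1$, $R=(L-i\eta B)^{-1}$ and $u=RFa$. Then
\[
\|\xi+u\|_2\le C\frac\lambda\eta\sqrt{\frac\eps\eta}
+C\frac\eps{\eta^2}\|u\|_2+\frac C\eta\|RF(ha+F^*\xi)\|_2 .
\]
\end{lem}

First take $\eta=\eta_1:=\sqrt\eps\ge\lambda$. Lemma \ref{lem:avg},
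applied to each column of $F$, gives $\|RF\|_2^2\le C\lambda^2/\eta_1$.
Since $\|ha+F^*\xi\|\le2\eta_1$, Lemma \ref{lem:follow} gives
$\|\xi\|_2^2\le C\lambda^2/\eta_1=C\gamma\sqrt\eps$. By \eqref{diss} and
\eqref{apriori},
\begin{equation}\label{loss1}
\|1-\alpha_{\eta_1}^*\alpha_{\eta_1}\|\le C\gamma
\end{equation}
on every interval. At $\eta=\eta_1$, every term of \eqref{deform} other
than $\mathcal E_{\eta_1}$ is now bounded by $C\gamma\sqrt\eps$. This
follows from \eqref{deta}, \eqref{apriori} and \eqref{Y}. Hence
$|\mathcal E_{\eta_1}|\le C\gamma\sqrt\eps$ too.

Next we remove the damping. Define
\[
\nu=\sup\big\{\|\alpha_\eta(s,s')-\alpha_{\eta_1}(s,s')\|:\
0\le\eta\le\eta_1,\ 0\le s-s'\le\tau\big\}.
\]
By \eqref{loss1}, Lemma \ref{lem:def} applies for all $\eta\le\eta_1$
with $\ell^2=C\gamma+2\nu$. The two boundary terms in \eqref{deform} are
each at most $\lambda\ell$. Since $a(t)=\alpha_\eta(t,s')c$ and
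$\tilde a(t)=\alpha_\eta(s,t)^*\tilde c$, we also have
$|\mathcal E_\eta-\mathcal E_{\eta_1}|\le C\lambda\nu$. Integrating
\eqref{deform} in $\eta$ and using \eqref{intY}, we find
\[
\nu\le C\big(\gamma+\sqrt\gamma\,\nu+\sqrt\gamma\,\ell
+(\sqrt\eps+\tau^2)\ell^2\big).
\]
Fix $\tau=1/C$ small. Since $\gamma$ and $\eps$ are small and
$C\sqrt\gamma\,\ell\le\ell^2/8+2C^2\gamma$, we can absorb all multiples
of $\nu$ into the left side. Thus $\nu\le C\gamma$ and
$\ell^2\le C\gamma$.

At $\eta=0$ the evolution is unitary. Over an interval of length at most
$\tau$, its block from $\C^n$ to $\mathcal H$ has norm at most $\ell$. So
$\|\xi\|$ grows by at most $\ell$ on each such interval. Adding
$\lceil1/\tau\rceil$ contributions proves \eqref{main}.\qed

\begin{proof}[Proof of Lemma \ref{lem:def}]
We use two identities. The first is
\begin{equation}\label{energy}
\sH_\eta(t)\Psi(t)=U_\eta(t,s')\sH_\eta(s')\Psi(s')
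+\int_{s'}^tU_\eta(t,t')\dot\sH_\eta(t')\Psi(t')\,dt' .
\end{equation}
It follows by differentiating
$\la U_\eta(t,t')^*v,\sH_\eta(t')\Psi(t')\ra$ in $t'$, for $v$ in the
domain. For the second, let $\mathsf A=0\oplus A$. Conjugating $\sH_\eta$
by $e^{i\vartheta\mathsf A}$ does not change $\alpha_\eta$.
Differentiating in $\vartheta$ by Duhamel's formula gives
$\int\la\tilde\Psi,i[\sH_\eta,\mathsf A]\Psi\ra\,dt=0$.

Pair \eqref{energy} at $t=s$ with $(\tilde c,0)$ and add the second
identity. The result is
\begin{multline*}
\mathcal E_\eta+\la F(s)\tilde c,\xi(s)\ra-\la\tilde\xi(s'),F(s')c\ra\\
=\int_{s'}^s\Big(\la\tilde\xi,(\D L-i\eta\,\D B)\xi\ra
+\la\tilde\xi,(\D F)a\ra+\la(\D F)\tilde a,\xi\ra\Big)dt .
\end{multline*}
Comparing with \eqref{deta} and \eqref{B}, we obtain \eqref{deform} with
\begin{equation}\label{Y2}
\eps|Y_\eta|\le C\lambda(\|\xi\|_1+\|\tilde\xi\|_1)
+C\eta\|\xi\|_2\|\tilde\xi\|_2+C\|L\xi\|_2\|L\tilde\xi\|_2 .
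\end{equation}

By \eqref{diss} and the hypothesis,
\[
\|\xi\|_\infty\le\ell,\qquad\|\xi\|_2^2\le C\ell^2T,\qquad
\|\xi\|_1^2\le C\ell^2(s-s')T .
\]
The same bounds hold for $\tilde\xi$, because
$\|1-\alpha\alpha^*\|=\|1-\alpha^*\alpha\|$ for square matrices. This
handles the first two terms of \eqref{Y2}.

For the third, let $\zeta=(L-i\eta B)\xi+Fa$ be the second component of
$\sH_\eta\Psi$. By \eqref{diss}, the second component of
$U_\eta(\cdot,t')v$ has $L^2$ norm at most $C\sqrt T\|v\|$ on $[t',s]$,
for every $v$. Also $\|\sH_\eta(s')\Psi(s')\|\le2\lambda$ and
$\|\dot\sH_\eta\Psi\|\le C(\lambda+\|\xi\|)$. Minkowski's inequality in
\eqref{energy} gives $\|\zeta\|_2\le C\sqrt T(\lambda+\|\xi\|_1)$. Hence
\[
\|L\xi\|_2^2\le C(\lambda^2+\ell^2\tau T^2+\ell^2\eps),
\]
and likewise for $\tilde\xi$. This proves \eqref{Y}. Finally
$\int_0^\infty\tau T^2\eps^{-1}d\eta=2\tau^2$, which gives \eqref{intY}.
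\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:follow}]
The vector $\rho=\xi+u$ solves
$i\eps\dot\rho=(L-i\eta B)\rho+i\eps\dot u$, with $\rho(s')=u(s')$.
Duhamel's formula and Young's inequality give
\[
\|\rho\|_2\le C\sqrt{\eps/\eta}\,\|u(s')\|+C(\eps/\eta)\|\dot u\|_2 .
\]
Now use $\|R\|\le C/\eta$, $\eps\le\eta$ and
\[
\dot u=-R(\dot L-i\eta\dot B)u+R\dot Fa-i\eps^{-1}RF(ha+F^*\xi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}

Assumption \ref{A2} remains true with $\Lambda$ in place of $\lambda$. We
use Lemmas \ref{lem:def}, \ref{lem:follow} and \ref{lem:avg} with this
replacement, so now $\gamma=\Lambda^2/\eps\ge1$. We have
$\mathcal E_\eta=0$, and we take $\ell=1$. Put
\[
R_\eta=(L-i\eta B)^{-1},\qquad
\sigma_\eta=\Im\la F,R_\eta F\ra=\eta\la R_\eta F,BR_\eta F\ra .
\]
The resolvent identity gives $\omega\le C\|R_\Lambda F\|$, and
$\|R_\eta F\|\le C\omega$ for $\eta\ge\Lambda$. Lemma \ref{lem:avg}
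therefore yields
\begin{equation}\label{omega}
\int_0^1\omega^2\,dt\le C\Lambda,\qquad
\sigma_\Lambda\le C\Lambda\omega^2,\qquad
\eps\,\Gamma(0,1)\le C\Lambda^2,
\end{equation}
and, for $\Lambda\le\eta\le1$,
\begin{equation}\label{compare}
\Big|\,\eps\,\Gamma(s',s)-2\int_{s'}^s\sigma_\eta\,dt\,\Big|
\le C\Lambda^2\sqrt\eta+C\Lambda\eta\,(\omega(s')+\omega(s)).
\end{equation}

We use three more lemmas, proved below. The first says that what has
escaped does not return.

\begin{lem}\label{lem:markov}
For $s'\le s$,
\[
\int_{s'}^s|\alpha_0(s,s')-\alpha_0(s,t)\,\alpha_0(t,s')|^2\,dt
\le C\Lambda^{1/2}.
\]
\end{lem}

\begin{lem}\label{lem:short}
Let $s-s'\le\tau$. Suppose $1/K$ is small and $K\Lambda\le1$. Then
\begin{multline*}
\Big|\,|\alpha_0(s,s')|^2
-\exp\Big(-\frac2\eps\int_{s'}^s\sigma_{K\Lambda}\,dt\Big)\Big|\\
\le C\Big(\tau^2+K^{-1}
+K\gamma\big(\Lambda^{1/4}+\omega(s')^{1/2}+\omega(s)^{1/2}\big)\Big).
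\end{multline*}
\end{lem}

\begin{lem}\label{lem:upper}
For $0<\eta\le\Lambda$ we have
$|\alpha_\eta(s,s')|^2\int_{s'}^s\omega^2\,dt\le C\eps/\eta$.
\end{lem}

{\it Proof of \eqref{decay1}.} Let $q=\gamma\kappa(s)$, which we may
assume is small. Put $\tau=q^{1/5}$ and $K=\tau^{-2}$. Then
$K\Lambda\le1$, because $\Lambda\le q^4$.

If $s\le\tau$, let $N=0$. Otherwise divide $[0,s]$ into
$N=\lceil s/\tau\rceil$ equal intervals, whose length lies in
$[\tau/2,\tau]$. Put $t_0=0$ and $t_{N+1}=s$. By \eqref{omega}, Lemma
\ref{lem:markov} and Chebyshev's inequality, we can successively choose
$t_j$ in the $j$th interval so that
\[
\omega(t_j)^2\le C\Lambda/\tau,\qquad
|\alpha_0(s,t_{j-1})-\alpha_0(s,t_j)\alpha_0(t_j,t_{j-1})|^2
\le C\Lambda^{1/2}/\tau .
\]
Then $\alpha_0(s,0)$ differs from $\prod_{j=0}^N\alpha_0(t_{j+1},t_j)$ by
at most $C\tau^{-3/2}\Lambda^{1/4}$. Apply Lemma \ref{lem:short} to each
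factor, using $t_{j+1}-t_j\le2\tau$. All factors have modulus at most
one, so the errors add:
\[
\Big|\,p(s)-\exp\Big(-\frac2\eps\int_0^s\sigma_{K\Lambda}\,dt\Big)\Big|
\le C(\tau+\tau^{-4}q)\le Cq^{1/5}.
\]
By \eqref{compare}, the exponent differs from $-\Gamma(0,s)$ by at most
$CKq\le Cq^{1/5}$. This proves \eqref{decay1}.

{\it Proof of \eqref{decay2}.} Now let $m=\eps\,\Gamma(r,s-r)$ and
$q=(\eps+\Lambda^{5/2})/m$. We may assume that $q/r^2$ is small. By
\eqref{omega}, $\Lambda^{1/2}\le Cq$. Put $\tau=rq^{1/6}/2$, so that
$q\tau^{-3/2}$ is small.

Choose $[t_1,t_2]\subset[r,s-r]$ of length at most $\tau$ with
$\eps\,\Gamma(t_1,t_2)\ge\tau m/2$. Each of $[t_1-\tau,t_1]$ and
$[t_2,t_2+\tau]$ contains a point where $\omega^2\le C\Lambda/\tau$.
Apply \eqref{compare} between these points with $\eta=\Lambda$. Its right
side is at most $C\Lambda^{5/2}\tau^{-1/2}\le\tau m/4$. With
\eqref{omega}, this gives
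\begin{equation}\label{mass}
\int_{t_1-\tau}^{t_2+\tau}\omega^2\,dt\ \ge\ \frac{\tau m}{C\Lambda}.
\end{equation}

Let $\mathbb E$ denote the average over $t'\in[t_1-2\tau,t_1-\tau]$ and
$t\in[t_2+\tau,t_2+2\tau]$. Two applications of Lemma \ref{lem:markov}
give
\[
|\alpha_0(s,0)|\le\mathbb E\,|\alpha_0(t,t')|+C\tau^{-1/2}\Lambda^{1/4}.
\]
Set $\eta_1=\tau^3\Lambda\eps/(\eps+\Lambda^3)$. Then $\eta_1\le\Lambda$
and $\eta_1\le\gamma\eta_1\le\tau^3$. Apply \eqref{deform} on $[t',t]$.
By the Cauchy--Schwarz inequality and \eqref{apriori}, the modulus of
each boundary term has average at most $C\Lambda\sqrt{\eps/(\eta\tau)}$.
Integrating in $\eta$ and using \eqref{intY}, we get
\[
\mathbb E\,|\alpha_0(t,t')-\alpha_{\eta_1}(t,t')|
\le C\big(\sqrt{\gamma\eta_1/\tau}+\tau^{3/2}\big)\le C\tau .
\]
Lemma \ref{lem:upper} and \eqref{mass} give
$|\alpha_{\eta_1}(t,t')|^2\le C\eps\Lambda/(\eta_1\tau m)\le Cq\tau^{-4}$.
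Altogether,
\[
|\alpha_0(s,0)|\le C(\tau+\tau^{-2}q^{1/2})\le Cr^{-2}q^{1/6},
\]
which is \eqref{decay2}.\qed

\begin{proof}[Proof of Lemma \ref{lem:markov}]
Let $\mu=\Lambda^{1/2}$ and $e=(1,0)$, and let $\mathsf Q$ be the
projection onto the second component. Take a real $g\in C_c^\infty(-3,3)$
and put $f(x)=\int_{-\infty}^xg^2$. We abbreviate $f(\sH/\mu)$ and
$g(\sH/\mu)$ by $f$ and $g$.

For $v\in\Ran g$ we have $\|L\mathsf Qv\|\le(3\mu+\Lambda)\|v\|$. Since
$A=0$, \eqref{B} implies
\[
\la v,\dot\sH v\ra\ge C^{-1}\|\mathsf Qv\|^2-C\Lambda\|v\|^2 .
\]
Let $\Xi$ be any normalized solution of $i\eps\dot\Xi=\sH\Xi$ in the
domain, and let $X$ be as in Lemma \ref{lem:comm}. Then
\[
\la\Xi,i[\sH,X]\Xi\ra
=\eps\frac d{dt}\la\Xi,X\Xi\ra-\eps\la\Xi,\dot X\Xi\ra .
\]
Since $\eps\mu^{-3}\le\mu$, Lemma \ref{lem:comm} gives, for $t_1\le t_2$,
\begin{equation}\label{mono}
\la\Xi,f\,\Xi\ra\Big|_{t_1}^{t_2}\ \ge\
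\frac1{C\mu}\int_{t_1}^{t_2}\|\mathsf Qg\,\Xi\|^2dt-C\mu .
\end{equation}

We apply this to $\Psi(t)=U_0(t,s')e$ and $\tilde\Psi(t)=U_0(s,t)^*e$.
Note that $\|1_{|\sH|\ge\mu}\,e\|\le\Lambda/\mu=\mu$. First take $g$
supported in $[-2,-1]$ with $\int g^2=1$. Then $\la\Psi,f\Psi\ra$ is at
least $1-\mu^2$ at time $s'$, so it stays above $1-C\mu$. Next take such
a $g$ supported in $[1,2]$. Then $\la\tilde\Psi,f\tilde\Psi\ra$ is at
most $\mu^2$ at time $s$, so it is at most $C\mu$ earlier. Thus
\begin{equation}\label{sides}
\|1_{\sH\le-2\mu}\Psi(t)\|^2+\|1_{\sH\ge2\mu}\tilde\Psi(t)\|^2\le C\mu .
\end{equation}

Finally take $0\le g\le1$ with $g=1$ on $[-2,2]$. By \eqref{sides} and
$\|(1-g)e\|\le\mu$,
\begin{align*}
\alpha_0(s,s')=\la\tilde\Psi(t),\Psi(t)\ra
&=\la\tilde\Psi,g\Psi\ra+O(\sqrt\mu)\\
&=\alpha_0(s,t)\alpha_0(t,s')+\la\tilde\Psi,\mathsf Qg\Psi\ra
+O(\sqrt\mu).
\end{align*}
By \eqref{mono}, $\|\mathsf Qg\Psi\|_2^2\le C\mu$. The lemma follows.
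\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
We first compare $\alpha_0$ with $\alpha_{K\Lambda}$. By \eqref{energy},
$\zeta=(L-i\eta B)\xi+Fa$ solves the integral form of
\[
i\eps\dot\zeta=(L-i\eta B)\zeta+F\la F,\xi\ra
+i\eps\big((\dot L-i\eta\dot B)\xi+\dot Fa\big),
\]
with $\|\zeta(s')\|\le\Lambda$. The source is bounded by $C\Lambda^2$, so
$\|\zeta\|\le\Lambda+C\Lambda^2/\eta$. With \eqref{apriori}, this gives
\[
|\la F,\xi\ra|\le\omega\,\|(L+i\Lambda)\xi\|
\le C\omega\Lambda(1+\Lambda/\eta).
\]
Taking the geometric mean with the trivial bound $\Lambda$, we get
$|\la F,\xi\ra|\le C\Lambda\,\omega^{1/2}(1+\Lambda/\eta)^{1/2}$. The
same holds for $\tilde\xi$. Integrating \eqref{deform} over
$[0,K\Lambda]$ and using \eqref{intY} gives
\[
|\alpha_0-\alpha_{K\Lambda}|\le
C\tau^2+CK\gamma\big(\Lambda^{1/4}+\omega(s')^{1/2}+\omega(s)^{1/2}\big).
\]

Now fix $\eta=K\Lambda$, and let $\rho=\xi+R_\eta Fa$. Lemma
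\ref{lem:follow} gives
\[
\|\rho\|_2\le CK^{-1}\sqrt{\eps/\eta}+CK^{-2}(\|\rho\|_2+\|\xi\|_2).
\]
Hence $\|\rho\|_2\le CK^{-1}\sqrt{\eps/\eta}$, by \eqref{apriori}. Insert
$\xi=\rho-R_\eta Fa$ and $|a|^2=\|\Psi\|^2-\|\xi\|^2$ in \eqref{diss}.
We obtain
$\frac d{dt}\|\Psi\|^2=-2\eps^{-1}\sigma_\eta\|\Psi\|^2+\beta(t)$, where
\[
\|\beta\|_1\le C\frac\eta\eps\|\rho\|_2(\|\xi\|_2+\|\rho\|_2)
+C\frac{\Lambda^2}{\eps\eta}\|\xi\|_2^2\le\frac CK .
\]
Since $\sigma_\eta\ge0$, the value $\|\Psi(s)\|^2$ is within $C/K$ of the
exponential in the lemma. It exceeds $|\alpha_\eta(s,s')|^2$ by
$\|\xi(s)\|^2\le CK^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Let $v=(L-i\Lambda)^{-1}(L+i\Lambda)^{-1}F$. Then
\[
\la v,F\ra=\omega^2,\quad\|v\|\le\omega/\Lambda,\quad\|Lv\|\le\omega,
\quad\|\dot v\|\le C\omega/\Lambda^2+C/\Lambda .
\]
The function $z=\bar a\la v,\xi\ra$ satisfies $|z|\le1/\Lambda$ and
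\[
i\eps\dot z=\omega^2|a|^2+\bar a\la v,(L-i\eta B)\xi\ra
+i\eps\bar a\la\dot v,\xi\ra-\la\xi,F\ra\la v,\xi\ra .
\]
Since $\eta\le\Lambda$ and $\eps\le\Lambda^2$, the last three terms are
together at most $C\omega|a|\,\|\xi\|+C\eps/\Lambda+\|\xi\|^2$. Integrate
and use the Cauchy--Schwarz inequality and \eqref{apriori}. This gives
\[
\int_{s'}^s\omega^2\|\Psi\|^2dt
\le\int_{s'}^s\omega^2|a|^2dt+\|\xi\|_2^2
\le C\eps/\Lambda+C\|\xi\|_2^2\le C\eps/\eta .
\]
By \eqref{diss}, $\|\Psi(t)\|\ge|\alpha_\eta(s,s')|$ on $[s',s]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sr}}

In this subsection $C$ and $k$ denote constants independent of $\hbar$,
$\eps$ and $s$. Fix $S'<S_1<S_2<S$. Choose
$\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, equal to one except in
a thin layer along $\partial\Omega$. We take the layer so thin that it
has Agmon distance at least $S_2$ from $I$, and that
$\pm(\dot V-\dot E)\ge b/2$ on it.

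We use Agmon's identity \cite{Ag},
\begin{equation}\label{agmon}
\Re\la\theta^2v,(H-E)v\ra=\|\Pi\theta v\|^2
+\la\theta v,(V-E)\theta v\ra-\hbar^2\|\,|\nabla\theta|\,v\|^2 .
\end{equation}
It follows by integration by parts for real $\theta$. Either $v$ is in
the domain of $H_\Omega$ and $\theta$ is Lipschitz, or $v\in\mathcal D$
and $\theta\in C_c^\infty$.

{\it The frame.} Let $u(s):\C^n\to\Ran P_\Omega(s)$ be isometries chosen
by parallel transport, so that $u^*\dot u=0$. Let $u_1$ solve
$(H_\Omega-E)u_1=\dot u$ with $u^*u_1=0$. The contour integrals for
$P_\Omega$ and the reduced resolvent give
\[
\|\partial_s^ju\|\le C\Delta^{-j}\quad(j\le4),\qquad
\|\partial_s^ju_1\|\le C\Delta^{-j-2}\quad(j\le3),
\]
and $|\partial_s^jE|\le C\Delta^{1-j}$ for $1\le j\le4$.

Take $\theta=\exp\big(S_1d_s/(S_2\hbar)\big)$ in \eqref{agmon}, where
$d_s$ is the Agmon distance to $I$. Since $\theta=1$ on $I$ and
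$|\nabla d_s|^2\le V-E$ on $\Omega\setminus I$, we get
\[
\|\theta v\|+\|\theta\Pi v\|\le C\|v\|+C\|\theta(H_\Omega-E)v\| .
\]
Apply this successively to the $s$--derivatives of $(H_\Omega-E)u=0$ and
$(H_\Omega-E)u_1=\dot u$. It follows that the derivatives of $u$ and
$u_1$ listed above, and their images under $\Pi$, have norm at most
$\hbar^{-k}e^{-S_1/\hbar}$ on the layer.

Put $W=\chi(u+i\eps u_1)$. Then
\begin{equation}\label{W}
(H-E)W-i\eps\dot W=\eps^2\chi\dot u_1+[H,\chi](u+i\eps u_1).
\end{equation}
Here $[H,\chi]$ is of first order in $\Pi$ and is supported in the layer.
So \eqref{W} has norm at most
$C\eps^2\Delta^{-3}+\hbar^{-k}e^{-S_1/\hbar}$. Also
$\|W-u\|\le C\eps\Delta^{-2}+\hbar^{-k}e^{-S_1/\hbar}$. For any fixed
$k_0$, Duhamel's formula now proves the theorem when
$\eps\ge\hbar^{k_0}$.

Assume from now on that $\eps\le\hbar^{k_0}$ with $k_0$ large. Since
$u^*u_1=0$, the matrix $W^*W-1$ and its first three derivatives are
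bounded by $\hbar^{-k}(\eps^2+e^{-S_1/\hbar})$. By \eqref{W}, the frame
$\Phi=W(W^*W)^{-1/2}$ satisfies Assumptions \ref{A1} and \ref{A2} with
\begin{equation}\label{param}
A=0,\qquad M=\hbar^{-k},\qquad
\lambda=\hbar^{-k}(\eps^2+e^{-S_1/\hbar}),
\end{equation}
where $k$ does not depend on $k_0$.

{\it Transversality.} Let $v\in\mathcal D$ with $W^*v=0$. By the choice
of $\chi$,
\begin{equation}\label{tr}
\pm\la v,(\dot V-\dot E)v\ra\ge\tfrac b2\|v\|^2-C\|\chi v\|^2 .
\end{equation}
For $\theta\in C_c^\infty(\Omega\setminus I)$, \eqref{agmon} gives
\[
\|\Pi\theta v\|+\|\theta v\|
\le C\|(H-E)v\|+C\hbar\|\,|\nabla\theta|\,v\| .
\]
Iterate this with $N+1$ nested cutoffs, the first equal to one near the
support of $\nabla\chi$. We get
$\|[H,\chi]v\|\le C\|(H-E)v\|+C\hbar^{N+1}\|v\|$. Moreover, $W^*v=0$
implies $\|u^*\chi v\|\le C\eps\Delta^{-2}\|v\|$. The gap of $H_\Omega$
now gives
\begin{align*}
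\|\chi v\|&\le\|u^*\chi v\|+\Delta^{-1}\|(H_\Omega-E)\chi v\|\\
&\le C(\eps\Delta^{-2}+\hbar)\|v\|+C\Delta^{-1}\|(H-E)v\| .
\end{align*}
Together with \eqref{tr}, this is Assumption \ref{A3}, provided $k_0>2N$
and $\hbar$ is small.

Theorem \ref{thm:main} and \eqref{param} give an error of at most
$\hbar^{-k}(\eps^{3/2}+\eps^{-1/2}e^{-S_1/\hbar})$. For large $k_0$ this
is at most $\eps+\eps^{-1/2}e^{-S'/\hbar}$. Replacing $\Phi$ by $u$ at
times $0$ and $s$ costs at most $C\eps\Delta^{-2}+C\lambda$. This proves
the theorem.\qed

\section{Appendix}

Throughout the Appendix, Assumptions \ref{A1}--\ref{A3} hold and
$\lambda+\eps$ is small. The notation is that of Section 2.1.

\begin{lem}\label{lem:pos}
There is $M_1\le C$ for which \eqref{B} holds.
\end{lem}

\begin{proof}
The upper bounds follow from Assumption \ref{A1} and
$w(L)=1-(L-i)^{-1}(L+i)^{-1}$.

For the lower bound, let $v\in\mathcal D$ and $v'=(1-P)v$. By
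\eqref{defs},
\[
L\Phi=\Phi+\Phi h+i\eps\dot\Phi,\qquad(H-E)v'=Lv'+\Phi F^*v' .
\]
Therefore
\[
\|Pv\|+\|(H-E)v'\|\le C\|Lv\|+C(\lambda+\eps)\|v\| .
\]
Also $\D L=\D(H-E)+\D P+O(\lambda)$, and $\la v',(\D P)v'\ra=0$. Since
$\D L$ is bounded, Assumption \ref{A3} for $v'$ gives
\[
\pm\la v,(\D L)v\ra\ge(2M)^{-1}\|v\|^2-C\|Lv\|^2 .
\]
Now split any $v\in\mathcal H$ as $v_1+v_2$, with $v_1=1_{|L|\le1}v$.
Both $\|Lv_1\|^2$ and $\|v_2\|^2$ are at most $2\la v,w(L)v\ra$. Apply
the last inequality to $v_1$, and use $\|\D L\|\le C$ for the terms that
contain $v_2$. This gives $\pm\D L\ge(4M)^{-1}-Cw(L)$.
\end{proof}

From here on the sign is $+$. The next lemma is a spectral averaging
estimate in the manner of \cite{CHM}, with explicit endpoint terms.

\begin{lem}\label{lem:avg}
Let $\varphi=Fc$ for a fixed unit vector $c$. For $\eta,y\in[0,1]$, not
both zero, put $R_{\eta,y}=(L-i\eta B-iy)^{-1}$ and
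$\Sigma_{\eta,y}=\la\varphi,R_{\eta,y}\varphi\ra$. Then
\begin{equation}\label{avg1}
\frac{\eta+y}C\int_0^1\|R_{\eta,y}\varphi\|^2dt
\le\int_0^1\Im\Sigma_{\eta,y}\,dt\le C\lambda^2 .
\end{equation}
If $0<y\le\eta$, then
\begin{equation}\label{avg2}
\Big|\int_{s'}^s\Im(\Sigma_{\eta,0}-\Sigma_{0,y})\,dt\Big|
\le C\lambda^2\Big(\sqrt\eta+\frac y\eta\Big)
+C\lambda\eta\sum_{t=s',s}\|R_{\eta,0}(t)\varphi(t)\| .
\end{equation}
\end{lem}

\begin{proof}
Let $y>0$. The case $y=0$ of \eqref{avg1} follows by taking a limit. We
drop subscripts where possible. We have
\[
\Im\Sigma=\la R\varphi,(\eta B+y)R\varphi\ra
=\la R^*\varphi,(\eta B+y)R^*\varphi\ra,
\]
which gives the first inequality in \eqref{avg1}. Also
$\|R\|\le C/(\eta+y)$, so $\|LR\varphi\|+\|LR^*\varphi\|\le C\lambda$.

Conjugation by $e^{i\vartheta A}$ does not change $\Sigma$. Hence we may
compute its time derivative with $\D$:
\begin{align*}
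\partial_t\Sigma&=-\la R^*\varphi,(\D L-i\eta\,\D B)R\varphi\ra
+\la\D\varphi,R\varphi\ra+\la R^*\varphi,\D\varphi\ra,\\
\partial_\eta\Sigma&=i\la R^*\varphi,(\D L+M_1w(L))R\varphi\ra .
\end{align*}
The terms with $\D L$ cancel in $\partial_\eta\Sigma+i\partial_t\Sigma$.
So
\[
|\partial_\eta\Sigma+i\partial_t\Sigma|
\le C\big(\Im\Sigma+\lambda\sqrt{\Im\Sigma/\eta}+\lambda^2\big)
\le C\eta^{-1/2}(\Im\Sigma+\lambda^2).
\]
For $J(\eta)=\int_{s'}^s\Im\Sigma_{\eta,y}\,dt$, this gives
\begin{equation}\label{J}
|J'(\eta)|\le|\Re\Sigma(s')|+|\Re\Sigma(s)|
+C\eta^{-1/2}(J(\eta)+\lambda^2).
\end{equation}

At a fixed time, $z\mapsto\la\varphi,(L-iy-zB)^{-1}\varphi\ra$ is a
Herglotz function bounded by $C\lambda^2/\Im z$. It therefore equals
$\int(x-z)^{-1}d\varrho(x)$ for a positive measure of mass at most
$C\lambda^2$. Consequently,
\begin{equation}\label{herg}
\int_0^\eta|\Re\Sigma_{\eta',y}|\,d\eta'
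\le\int\arctan\frac\eta{|x|}\,d\varrho(x)
\le\frac\pi2\int\frac{\eta\,d\varrho(x)}{\sqrt{x^2+\eta^2}} .
\end{equation}
The right side is at most $C\lambda^2$.

For $\eta\ge\eta_0$ we have $J(\eta)\le C\lambda^2/\eta_0$. Integrating
\eqref{J} down from $\eta_0$ gives
$\sup J\le C\lambda^2/\eta_0+C\sqrt{\eta_0}\,\sup J$. The supremum is
finite because $y>0$. Taking $\eta_0$ small proves \eqref{avg1}.

Now let $y\le\eta$. By the Cauchy--Schwarz inequality and the resolvent
identity, the right side of \eqref{herg} is at most
\[
C\lambda(\eta\,\Im\Sigma_{\eta,y})^{1/2}
\le C\lambda\eta\|R_{\eta,0}\varphi\| .
\]
Integrating \eqref{J} from $0$ to $\eta$ therefore bounds
$|J(\eta)-J(0)|$ by the right side of \eqref{avg2}. Finally,
$|\Sigma_{\eta,y}-\Sigma_{\eta,0}|
\le y\|R_{\eta,y}^*\varphi\|\,\|R_{\eta,0}\varphi\|$. By \eqref{avg1},
which holds for $R^*$ too, its integral is at most $C\lambda^2y/\eta$.
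\end{proof}

\begin{lem}\label{lem:comm}
Fix a real $g\in C_c^\infty(\R)$, and let $f(x)=\int_{-\infty}^xg^2$ and
$0<\mu\le1$. Then, as forms on the domain of $\sH$,
\[
\frac d{dt}f(\sH/\mu)=\mu^{-1}g(\sH/\mu)\,\dot\sH\,g(\sH/\mu)+i[\sH,X],
\]
where $X$ is strongly $C^1$, with $\|X\|\le C\mu^{-2}$ and
$\|\dot X\|\le C\mu^{-3}$. Here $C$ may depend on $g$.
\end{lem}

\begin{proof}
Write $g(x)=\int\hat g(p)e^{ipx}dp$ and $\mathsf K=\sH/\mu$. Put
\[
Z_p(v)=e^{iv\mathsf K}\,\dot{\mathsf K}\,e^{i(p-v)\mathsf K}.
\]
With $p=p_1+p_2$, we have
\[
f(x)=f(0)+\iint\hat g(p_1)\hat g(p_2)\,\frac{e^{ipx}-1}{ip}\,dp_1dp_2 .
\]
Duhamel's formula gives
\begin{align*}
\frac d{dt}f(\mathsf K)
&=\iint\hat g(p_1)\hat g(p_2)\int_0^1Z_p(up)\,du\,dp_1dp_2,\\
g(\mathsf K)\,\dot{\mathsf K}\,g(\mathsf K)
&=\iint\hat g(p_1)\hat g(p_2)\,Z_p(p_1)\,dp_1dp_2 .
\end{align*}
Since $\partial_vZ_p=i[\mathsf K,Z_p]$ as forms, the identity holds with
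\[
X=\mu^{-1}\iint\hat g(p_1)\hat g(p_2)
\int_0^1\!\int_{p_1}^{up}Z_p(v)\,dv\,du\,dp_1dp_2 .
\]
The bounds follow from the rapid decay of $\hat g$, together with
$\|Z_p\|\le C/\mu$ and $\|\dot Z_p(v)\|\le C(1+|v|+|p|)/\mu^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASF} W.~K.~Abou Salem and J.~Fr\"ohlich, Adiabatic theorems for
quantum resonances. {\it Comm. Math. Phys.} {\bf 273} (2007), 651--675.

\bibitem{Ag} S.~Agmon, {\it Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}. Princeton University Press, 1982.

\bibitem{BE} S.~Brundobler and V.~Elser, S-matrix for generalized
Landau--Zener problem. {\it J. Phys. A} {\bf 26} (1993), 1211.

\bibitem{CHM} J.-M.~Combes, P.~D.~Hislop and E.~Mourre, Spectral
averaging, perturbation of singular spectra, and localization.
{\it Trans. Amer. Math. Soc.} {\bf 348} (1996), 4883--4894.

\bibitem{CJKN} H.~D.~Cornean, A.~Jensen, H.~K.~Kn\"orr and G.~Nenciu, On
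the adiabatic theorem when eigenvalues dive into the continuum.
arXiv:1612.02354.

\bibitem{DO} Yu.~N.~Demkov and V.~I.~Osherov, Stationary and
nonstationary problems in quantum mechanics that can be solved by means
of contour integration. {\it Sov. Phys. JETP} {\bf 26} (1968), 916.

\bibitem{DS} B.~E.~Dobrescu and N.~A.~Sinitsyn, Comment on ``Exact
results for survival probability in the multistate Landau--Zener model''.
{\it J. Phys. B} {\bf 39} (2006), 1253.

\bibitem{EH} A.~Elgart and G.~A.~Hagedorn, An adiabatic theorem for
resonances. {\it Comm. Pure Appl. Math.} {\bf 64} (2011), 1029--1058.
arXiv:1002.1741.

\bibitem{FMN} A.~Faraj, A.~Mantile and F.~Nier, Adiabatic evolution of 1D
shape resonances: an artificial interface conditions approach.
arXiv:1001.3665.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, R\'esonances en limite
semi-classique. {\it M\'em. Soc. Math. France} {\bf 24--25} (1986).

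\bibitem{HMS} M.~Hitrik, A.~Mantile and J.~Sj\"ostrand, Adiabatic
evolution and shape resonances. arXiv:1711.07583.

\bibitem{JM} A.~Joye and M.~Merkli, The adiabatic Wigner--Weisskopf
model. {\it J. Stat. Phys.} {\bf 190} (2023).

\bibitem{M} E.~Mourre, Absence of singular continuous spectrum for
certain self-adjoint operators. {\it Comm. Math. Phys.} {\bf 78} (1981),
391--408.

\bibitem{P} G.~Perelman, Evolution of adiabatically perturbed resonant
states. {\it Asymptot. Anal.} {\bf 22} (2000), 177--203.

\bibitem{Sh} A.~V.~Shytov, Landau--Zener transitions in a multilevel
system: an exact result. {\it Phys. Rev. A} {\bf 70} (2004), 052708.

\end{thebibliography}

\end{document}
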